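\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\1{\mathbf 1}
\def\X{\mathbf X}
\def\cum{\mathrm{Cum}}
\def\gred{\gamma^{red}_{[k]}}
\DeclareMathOperator{\sgn}{sgn}

\title{Brillinger mixing of determinantal point processes:\\
a counterexample and a short proof of the corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Biscio and Lavancier stated that every stationary determinantal point
process with a continuous square integrable kernel is Brillinger mixing. This
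statement cannot be proved, because it is false. We give a proof in a few lines
of the conditional statement that their argument does establish, and of
Brillinger mixing for kernels that lie in $L^q$ for all $q>1$. The latter
condition is shown to be necessary as soon as the kernel decays at some
polynomial rate. Their central limit theorem for functionals of order $p$
remains true for determinantal processes under the original hypothesis.
\end{abstract}

\section{Introduction}

A determinantal point process (DPP) is a random set of mutually repelling points
whose joint intensities are determinants built from a kernel $C$. A classical
route to limit theorems for a stationary point process is Brillinger mixing,
which requires all its reduced factorial cumulant measures to have finite total
variation. The main result of Biscio and Lavancier \cite[Theorem~3.2]{BL}
asserts this property for every stationary DPP on $\R^d$ with a real, symmetric,
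continuous kernel in $L^2(\R^d)$.

We do not prove that assertion: it fails, by Proposition~\ref{counter}, for the
most repulsive DPP in $\R^3$, which is one of the examples in~\cite{BL}. The gap
is in the use of the Hahn--Jordan theorem. The proof in~\cite{BL} takes for
granted that the positive or the negative part of a reduced cumulant measure is
finite. These measures are defined only on bounded sets, and both parts can be
infinite. We are not aware of an earlier record of this failure.

What can be saved has a very short proof, given in Theorem~\ref{main}. Its first
part is the full conclusion of the argument in~\cite{BL}: if one of the two
parts is finite, then so is the other. As in~\cite{BL}, the reason is that
convolution by $C$ is a contraction. Applying this fact directly to the reduced
measure removes the Laplace functional, the Stirling numbers, Mercer's theorem
and the averaging over windows. The second part gives Brillinger mixing when
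$C\in L^q(\R^d)$ for all $q>1$. The closest earlier work is that of
Heinrich~\cite{H}, who computed the cumulant densities of $\alpha$-determinantal
processes and proved a strong form of Brillinger mixing for $C\in L^1(\R^d)$.
We start from the same formula, and one application of H\"older's inequality
yields the weaker hypothesis. Theorem~\ref{sharp} shows that this hypothesis is
exactly the right one among kernels that are $O(|x|^{-\varepsilon})$ for some
$\varepsilon>0$. We have no characterization without a decay assumption.

The first application of mixing in~\cite{BL} is a central limit theorem for
functionals of order $p$. We prove it for all the kernels allowed in~\cite{BL},
mixing or not. Central limit theorems for more general functionals of DPPs are
given in \cite{BYY,PDL} under conditions on the decay of the kernel.

Section~\ref{prelim} fixes the notation. Section~\ref{result} contains the
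corrected theorem and the counterexample, with their proofs, and states the
converse. Section~\ref{appli} presents the central limit theorem. The two longer
proofs, which the corrected theorem and the counterexample do not use, are in
Sections~\ref{proofsharp} and~\ref{proofcum}.

\section{Preliminaries}\label{prelim}

\subsection{Determinantal point processes}

We write $|A|$ for the volume of a Borel set $A$, $\|\cdot\|_q$ for the norm of
$L^q(\R^d)$, and $\F(h)(\xi)=\int h(x)e^{2i\pi x\cdot\xi}dx$ for the Fourier
transform, extended to $L^2(\R^d)$. The standing hypothesis of~\cite{BL} is the
following, where $\rho>0$.

\medskip\noindent{\bf Condition $\K(\rho)$.} The function $C:\R^d\to\R$ is even,
continuous and square integrable, $C(0)=\rho$, and $0\le\F(C)\le1$.\medskip

Under this condition there is a stationary simple point process
$\X\sim DPP(C)$ whose factorial moment measure $\alpha^{(k)}$ has density
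$\det[C(x_i-x_j)]_{1\le i,j\le k}$ for every $k\ge1$, see~\cite{LMR}. By
Plancherel's theorem, the operator $Th=C*h$ has norm at most $1$ on $L^2(\R^d)$.
Integrating $C$ against a Gaussian approximate identity and using monotone
convergence gives $\int\F(C)=\rho$. Hence $|C|\le\rho$ and
$\|C\|_2^2=\int\F(C)^2\le\rho$.

\subsection{Moment measures and Brillinger mixing}

The factorial cumulant measures $\gamma_{[k]}$ are determined recursively, on
bounded Borel sets, by
\begin{equation}\label{defcum}
\alpha^{(k)}(A_1\times\dots\times A_k)
=\sum_{\pi}\prod_{B\in\pi}\gamma_{[\#B]}\Big(\prod_{i\in B}A_i\Big),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. M\"obius inversion
turns this into \cite[Definition~2.6]{BL}. For a stationary process and
$k\ge2$, the reduced measure $\gred$ on $\R^{d(k-1)}$ is defined by
\[
\gamma_{[k]}(A_1\times\dots\times A_k)
=\int_{A_k}\gred\Big(\prod_{i<k}(A_i-x)\Big)dx .
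\]
Thus, if $\gamma_{[k]}$ has a continuous translation invariant density, a
density of $\gred$ is obtained by setting $x_k=0$. The positive and negative
parts of this density define two measures $\gamma_{[k]}^{+red}$ and
$\gamma_{[k]}^{-red}$, which are finite on bounded sets. The total variation of
$\gred$ is
\[
V_k=\gamma_{[k]}^{+red}(\R^{d(k-1)})+\gamma_{[k]}^{-red}(\R^{d(k-1)})
\in[0,\infty].
\]

\begin{definition}
The process is Brillinger mixing if $V_k<\infty$ for all $k\ge2$.
\end{definition}

\section{Main result}\label{result}

By a $k$-cycle we mean one of the $(k-1)!$ permutations of $\{1,\dots,k\}$ with
a single orbit. Put
\[
P_\sigma=\prod_{i=1}^kC(x_i-x_{\sigma(i)}),\qquad
S_k=\sum_{\sigma\ k\text{-cycle}}P_\sigma .
\]
Unless stated otherwise, these are functions of $x_1,\dots,x_{k-1}$, with
$x_k=0$. The next formula is well known, see for instance~\cite{H}.

\begin{lemma}\label{density}
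Under $\K(\rho)$, the measure $\gred$ of $DPP(C)$ has density $(-1)^{k-1}S_k$.
In particular $V_k=\int|S_k|$.
\end{lemma}

\begin{proof}
Expand $\det[C(x_i-x_j)]$, with all $k$ variables free, and group the
permutations according to their partition $\pi$ into orbits. A cycle on $B$ has
sign $(-1)^{\#B-1}$, so the result is
$\sum_\pi\prod_{B\in\pi}(-1)^{\#B-1}S_{\#B}((x_i)_{i\in B})$. Comparison with
\eqref{defcum} shows that $\gamma_{[k]}$ has density $(-1)^{k-1}S_k$. Now set
$x_k=0$.
\end{proof}

\begin{theorem}\label{main}
Let $C$ satisfy $\K(\rho)$ and let $k\ge2$.
\begin{enumerate}
\item[(i)] For every bounded Borel set $A\subset\R^d$, we have
$|\gred(A^{k-1})|\le(k-1)!\,\rho$. Consequently, if one of
$\gamma_{[k]}^{+red}$ and $\gamma_{[k]}^{-red}$ is finite, then $V_k<\infty$.
\item[(ii)] We have $V_k\le(k-1)!\,\|C\|_{k/(k-1)}^k$. Consequently, if
$C\in L^q(\R^d)$ for all $q>1$, then $DPP(C)$ is Brillinger mixing.
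\end{enumerate}
\end{theorem}

\begin{proof}
(i) Number the variables along the cycle $\sigma$. Since $T$ and multiplication
by $\1_A$ are contractions of $L^2(\R^d)$,
\[
\Big|\int_{A^{k-1}}P_\sigma\Big|
=\big|\langle\1_AC,(\1_AT)^{k-2}(\1_AC)\rangle\big|\le\|C\|_2^2\le\rho .
\]
Sum over $\sigma$. The masses given to $A^{k-1}$ by $\gamma_{[k]}^{+red}$ and
$\gamma_{[k]}^{-red}$ therefore differ by at most $(k-1)!\,\rho$, and we let $A$
increase to $\R^d$.

(ii) Let $q=k/(k-1)$ and let $f_1,\dots,f_k$ be the absolute values of the
factors of $P_\sigma$. Any $k-1$ of the differences $x_i-x_{\sigma(i)}$ form a
system of coordinates on $\R^{d(k-1)}$ with Jacobian $\pm1$. H\"older's
inequality, used as in the standard proof of Young's convolution inequality,
gives
\[
\int|P_\sigma|=\int\prod_{j=1}^k\Big(\prod_{i\ne j}f_i^q\Big)^{1/k}
\le\prod_{j=1}^k\Big(\int\prod_{i\ne j}f_i^q\Big)^{1/k}=\|C\|_q^k .
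\]
Sum over $\sigma$.
\end{proof}

The proviso in (i) is what \cite{BL} assumes when it invokes its Theorem~2.8.
It cannot be removed.

\begin{proposition}\label{counter}
Let $d=3$ and let $\F(C)$ be the indicator function of the ball
$\{|\xi|\le1/(2\pi)\}$. Then $C$ satisfies $\K(\rho)$ with $\rho=1/(6\pi^2)$,
and $V_3=\infty$. Hence \cite[Theorem~3.2]{BL} is false.
\end{proposition}

\begin{proof}
Condition $\K(\rho)$ is clear, and $C(x)=c(|x|)$ with
$c(r)=(\sin r-r\cos r)/(2\pi^2r^3)$. By Lemma~\ref{density}, in the coordinates
$r=|u|$, $s=|v|$, $t=|u-v|$,
\[
V_3=2\iint|C(u)C(v)C(u-v)|\,du\,dv
=16\pi^2\iiint rst\,|c(r)c(s)c(t)|\,dr\,ds\,dt,
\]
where the last integral is over the side lengths of triangles. This domain
contains the disjoint cubes $I_n^3$, where $I_n=[2^n\pi,2^{n+1}\pi)$ and
$n\ge0$. Their contributions are bounded below by a positive constant, since
\[
2\pi^2\int_{I_n}r|c(r)|\,dr\ge\int_{I_n}\Big(\frac{|\cos r|}r-\frac1{r^2}\Big)dr
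\ge\frac1\pi-\frac1{2\pi}.\qedhere
\]
\end{proof}

By Theorem~\ref{main}(i), both parts of $\gamma^{red}_{[3]}$ are infinite in
this example. The following converse, proved in Section~\ref{proofsharp}, shows
how far the failure extends.

\begin{theorem}\label{sharp}
Let $C$ satisfy $\K(\rho)$ and assume that $C(x)=O(|x|^{-\varepsilon})$ at
infinity for some $\varepsilon>0$. Then $DPP(C)$ is Brillinger mixing if and
only if $C\in L^q(\R^d)$ for all $q>1$.
\end{theorem}

\begin{corollary}
The most repulsive DPP \cite[(2.2)]{BL}, for which $\F(C)$ is the indicator
function of the centred ball of volume $\rho$, is Brillinger mixing if and only
if $d=1$. For every $d\ge1$ and $\rho>0$, some kernel satisfying $\K(\rho)$
defines a DPP that is not Brillinger mixing.
\end{corollary}

\begin{proof}
The first kernel is a multiple of $|x|^{-d/2}J_{d/2}(b|x|)$ for some $b>0$.
Since $J_\nu(r)=\sqrt{2/(\pi r)}\cos(r-\nu\pi/2-\pi/4)+O(r^{-3/2})$, it is
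$O(|x|^{-(d+1)/2})$, and it lies in $L^q$ exactly when $q>2d/(d+1)$.
Theorem~\ref{sharp} applies.

It remains to give an example for $d=1$. The Rudin--Shapiro signs
$\epsilon_n=\pm1$ satisfy $|\sum_{n=1}^N\epsilon_ne^{in\theta}|\le5\sqrt N$ for
all $N$ and $\theta$, see~\cite{R}. By summation by parts, the series
$h(\xi)=1+2a\sum_{n\ge1}\epsilon_nn^{-3/4}\cos(2\pi n\xi)$ converges uniformly,
and $0\le h\le2$ for small $a>0$. The function $\Delta(x)=\max(1-2|x|,0)$
satisfies $0\le\F(\Delta)\le1/2$. Put
\[
C(x)=\Delta(x)+a\sum_{n\ge1}\epsilon_nn^{-3/4}\big(\Delta(x-n)+\Delta(x+n)\big).
\]
Then $\F(C)=h\,\F(\Delta)$, so $\rho\,C(\rho\,\cdot)$ satisfies $\K(\rho)$. This
kernel is $O(|x|^{-3/4})$ and is not in $L^{4/3}(\R)$.
\end{proof}

\section{Statistical applications}\label{appli}

Consider the functionals $N_p(f)=\sum_{(x_1,\dots,x_p)\in\X^p}f(x_1,\dots,x_p)$,
where $f$ is real, measurable and satisfies
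\begin{equation}\label{local}
|f(x_1,\dots,x_p)|\le\1_D(x_1)\prod_{i=2}^p\1_{\{|x_i-x_1|\le R\}}
\end{equation}
for a bounded Borel set $D$ and some $R>0$. In \cite[Proposition~4.2]{BL},
Brillinger mixing serves to bound their cumulants. For a DPP the bound holds
without it, as we prove in Section~\ref{proofcum}.

\begin{proposition}\label{cumbound}
Let $C$ satisfy $\K(\rho)$, $\X\sim DPP(C)$ and $k\ge1$. There is a constant
$M$, depending only on $k,p,R,\rho$ and $d$, such that \eqref{local} implies
$|\cum_k(N_p(f))|\le M|D|$.
\end{proposition}

\begin{corollary}\label{clt}
Under $\K(\rho)$, let $f_n$ satisfy \eqref{local} with $D=D_n$ and a fixed $R$,
where $|D_n|\to\infty$. If $\mathrm{Var}(N_p(f_n))/|D_n|\to s^2$, then
$|D_n|^{-1/2}(N_p(f_n)-\E N_p(f_n))$ converges to $\mathcal N(0,s^2)$ in
distribution and in moments.
\end{corollary}

\begin{proof}
The cumulant of order $k\ge3$ of this variable is $O(|D_n|^{1-k/2})$. So its
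moments converge to those of $\mathcal N(0,s^2)$, which determine that law.
\end{proof}

With the notation of \cite[Proposition~4.2]{BL}, a fixed multiple of
$|D_n|f_{D_n}$ satisfies \eqref{local}. The conclusions of that proposition
therefore hold for every DPP satisfying $\K(\rho)$, and so does the asymptotic
normality of the intensity estimator. The results of \cite[Section~4.2]{BL} on
the pair correlation function also rely on other theorems about Brillinger
mixing processes. Theorem~\ref{main} supplies their mixing hypothesis when
$C\in L^q$ for all $q>1$. We make no claim about them for other kernels.

\section{Proof of Theorem~\ref{sharp}}\label{proofsharp}

Sufficiency is Theorem~\ref{main}(ii). Assume that $C\notin L^q$ for some $q>1$.
We shall find a region on which a single product $|P_\sigma|$ has a large
integral, and show that the other terms of $S_k$ cannot cancel it. The argument
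splits according to the additive energy of a level set of $|C|$, a familiar
device in additive combinatorics.

\subsection{Level sets}

Let $n(t)=|\{|C|>t\}|\le\rho t^{-2}$ and
$\beta=\limsup_{t\to0}\log n(t)/\log(1/t)$. Since
$\int_0^\rho t^{q-1}n(t)\,dt=\infty$, we have $1<q\le\beta\le2$. As $t\to0$,
\begin{equation}\label{tails}
n(t)\le t^{-\beta+o(1)},\qquad
\int_{\{|C|>t\}}|C|=tn(t)+\int_t^\rho n(s)\,ds\le t^{1-\beta+o(1)}.
\end{equation}
Let $T_t$ be the convolution by $C\1_{\{|C|\le t\}}$ on $L^2(\R^d)$. Since
$\|T\|\le1$, the second estimate gives
\begin{equation}\label{norm}
\|T_t\|\le t^{1-\beta+o(1)} .
\end{equation}

From now on $\delta\to0$ along a sequence for which the symmetric set
$E=\{|C|>\delta\}$ has volume $\delta^{-\beta+o(1)}$. Let $\mu=\1_E/|E|$ and,
for even $k$,
\[
w_k=\mu^{*k}(0)=\sup\mu^{*k}=\|\mu^{*(k/2)}\|_2^2=\int\F(\mu)^k .
\]
Then $w_2=1/|E|$ and $w_k$ is nonincreasing in $k$. For fixed $k$, the
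probability density $\mu^{*(k/2)}$ is supported in a ball of radius
$O(\delta^{-1/\varepsilon})$, so $w_k\ge\delta^{d/\varepsilon+o(1)}$ by the
Cauchy--Schwarz inequality. After a diagonal extraction we may assume that, for
every even $k$,
\[
w_k=\delta^{m_k+o(1)},\qquad \beta=m_2\le m_4\le\dots\le d/\varepsilon .
\]

Let $k$ be a multiple of $4$ with $k(\beta-1)>d/\varepsilon$. Indices are taken
modulo $k$. Call the pairs $\{i,i+1\}$ \emph{sides} and the other pairs
\emph{chords}. The set
\[
\Omega=\{(x_1,\dots,x_{k-1}):\ x_i-x_{i+1}\in E\text{ for }i=1,\dots,k\}
\]
has volume $|E|^kw_k$, so that
\begin{equation}\label{large}
\delta^k|\Omega|=\delta^{m_k-k(\beta-1)+o(1)}\to\infty .
\end{equation}
To obtain $V_k=\infty$, it is thus enough to prove for one such $k$ that
\begin{equation}\label{goal}
V_k\ge\tfrac12\delta^k|\Omega|\quad\text{for all small $\delta$ in the sequence.}
\end{equation}

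Two $k$-cycles use only sides. For them $P_\sigma$ equals
$P=\prod_iC(x_i-x_{i+1})$, and $|P|>\delta^k$ on $\Omega$. Every other $k$-cycle
uses $k$ distinct pairs, at least one of which is a chord. Finally, let $i$ and
$j$ be at cyclic distance $l$, where $1\le l\le k/2$. Under the uniform
probability $\mathbb P$ on $\Omega$, the difference $x_i-x_j$ has density
\begin{equation}\label{bridge}
\mu^{*l}\,\mu^{*(k-l)}/w_k .
\end{equation}

\subsection{The case $m_4>\beta$}

Here the chords are negligible on most of $\Omega$. Since $(m_k)$ converges, we
can take $k$ so large that $m_k-m_{k/2}<(m_4-\beta)/2$. For a chord $\{i,j\}$ we
have $2\le l\le k/2$, hence $\|\mu^{*l}\|_2^2\le w_4$ and
$\mu^{*(k-l)}\le w_{k/2}$. By \eqref{bridge}, the Cauchy--Schwarz inequality and
\eqref{tails},
\[
\mathbb P\Big(|C(x_i-x_j)|>\frac\delta{k!}\Big)
\le\frac{w_{k/2}}{w_k}\sqrt{w_4\,n(\delta/k!)}
\le\delta^{(m_4-\beta)/2-(m_k-m_{k/2})+o(1)}\to0 .
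\]
So for small $\delta$, on at least half of $\Omega$, every chord satisfies
$|C(x_i-x_j)|\le\delta/k!$. There, $|P_\sigma|\le|P|/k!$ for each cycle that uses
a chord, because $P_\sigma$ is obtained from $P$ by replacing some sides by as
many chords. Hence $|S_k|\ge2|P|-|P|\ge\delta^k$ on this half, which proves
\eqref{goal}.

\subsection{The case $m_4=\beta$}

Here the chords need not be small, but \eqref{norm} forces them to oscillate.
Jensen's inequality for the probability density $\F(\mu)^2/w_2$ gives
$w_k/w_2\ge(w_4/w_2)^{(k-2)/2}$, so $m_k=\beta$. The densities \eqref{bridge}
are then at most $w_2^2/w_k=\delta^{\beta+o(1)}$.

Assign distinct numbers $\eta_e\in(0,1)$ to the pairs $e$, the smallest ones to
the sides, in such a way that
\begin{equation}\label{eta}
\eta_{e'}<\eta_e\quad\Longrightarrow\quad 2k\,\eta_{e'}\le(\beta-1)\eta_e .
\end{equation}
Put $t_e=\delta^{1-\eta_e}$. Let $\Omega'$ be the part of $\Omega$ on which
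$|C(x_i-x_j)|\le t_e$ for every pair $e=\{i,j\}$. Each of these conditions fails
with probability at most
$n(t_e)\delta^{\beta+o(1)}\le\delta^{\beta\eta_e+o(1)}$, so
$|\Omega'|\ge|\Omega|/2$ for small $\delta$. Therefore
\begin{equation}\label{test}
V_k\ge\int_{\Omega'}S_k\sgn P\ge\delta^k|\Omega|-\sum_\sigma|Z_\sigma|,\qquad
Z_\sigma=\int_{\Omega'}P_\sigma\sgn P,
\end{equation}
where the sum is over the cycles that use a chord.

Fix such a cycle $\sigma$. Among the pairs it uses, let $e=\{i,j\}$ have the
largest $\eta_e$. This pair is a chord. By \eqref{eta}, the other $k-1$ pairs
$e'$ of $\sigma$ satisfy
\[
H:=\prod_{e'}t_{e'}\le\delta^{k-1-(\beta-1)\eta_e/2}.
\]
By translation invariance, we may compute $Z_\sigma$ by setting to $0$ a
variable other than $x_i$ and $x_j$. Fix all variables except $x_i$ and $x_j$.
The integrand $\1_{\Omega'}P_\sigma\sgn P$ is a product of one factor for each
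pair. Since $e$ is not a side, the only factor involving both $x_i$ and $x_j$ is
the kernel of $T_{t_e}$. The suprema of the absolute values of the other factors
have product at most $H$. These factors confine $x_i$ to
$U_i=(x_{i-1}+E)\cap(x_{i+1}+E)$, and likewise $x_j$ to $U_j$. The integral over
$(x_i,x_j)$ is therefore bounded in absolute value by
\[
H\,\|T_{t_e}\|\,\chi\sqrt{|U_i||U_j|}
\le H\,\|T_{t_e}\|\,\chi\,\frac{|U_i|+|U_j|}2,
\]
where $\chi$ is the product of the $\1_E(x_a-x_{a+1})$ over the sides that
contain neither $i$ nor $j$.

The integral of $\chi|U_i|$ over the remaining variables is $|E|^{k-2}$. Indeed,
it is the volume of the set of $(x_a)_{a\ne j}$, with one variable set to $0$,
constrained by the $k-2$ sides not containing $j$, and these sides form a path.
The same holds for $\chi|U_j|$. By \eqref{norm},
\[
|Z_\sigma|\le H\,t_e^{1-\beta+o(1)}|E|^{k-2}
\le\delta^{\beta-k(\beta-1)+(\beta-1)\eta_e/2+o(1)} .
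\]
By \eqref{large} with $m_k=\beta$, this is $o(\delta^k|\Omega|)$. So
\eqref{test} implies \eqref{goal}.\qed

\section{Proof of Proposition~\ref{cumbound}}\label{proofcum}

\subsection{Integrals indexed by graphs}

The next lemma is a continuous analogue of the bound of Mingo and
Speicher~\cite{MS} for sums of products of matrix entries over a graph without
bridges. We derive it from Grothendieck's inequality, see~\cite{P}: there is a
universal constant $K_G\ge1$ such that, for every finite real matrix $(W_{ij})$
and all vectors $u_i,v_j$ in the unit ball of a real Hilbert space,
\[
\Big|\sum_{i,j}W_{ij}\langle u_i,v_j\rangle\Big|
\le K_G\sup_{|s_i|,|t_j|\le1}\Big|\sum_{i,j}W_{ij}s_it_j\Big| .
\]

\begin{lemma}\label{graph}
Let $C$ satisfy $\K(\rho)$. Let $\Gamma$ be a finite connected multigraph
without bridges, loops being allowed, with a distinguished vertex $o$. Denote by
$e^-,e^+$ the ends of an edge $e$. Let $a_e\in\R^d$, and let
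$h_v:\R^d\to[-1,1]$ be measurable with bounded support, $h_o$ vanishing outside
$D$. Then
\[
\Big|\int\prod_vh_v(y_v)\prod_eC(y_{e^-}-y_{e^+}+a_e)\prod_vdy_v\Big|
\le(K_G\rho)^m|D|,
\]
where $m=\#\{\text{edges}\}-\#\{\text{vertices}\}+1$.
\end{lemma}

\begin{proof}
We use Robbins' ear decomposition: $\Gamma$ is built from $o$ by adding $m$
ears, an ear being a path whose inner vertices are new and whose two ends,
possibly equal, are already present. To find the next ear, take an unused edge
that touches the current graph and follow a cycle through it until it first
returns to that graph. We argue by induction on the number of ears, the case
$m=0$ being trivial.

Let the last ear have ends $v,v'$. Integrating the product of its factors over
its inner vertices gives a function of the form
\[
\langle\varphi(y_v),\psi(y_{v'})\rangle,
\]
where $\varphi,\psi:\R^d\to L^2(\R^d)$ are continuous, with norms at most
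$\sqrt\rho$. If there is an inner vertex, $\varphi(y)$ is a translate of $C$,
and $\psi(y)$ is the image of a translate of $C$ under a fixed product of
contractions (copies of $T$, translations, and multiplications by the functions
$h$). If there is none, $\varphi(y)$ and $\psi(y)$ are translates of the real
even function whose Fourier transform is $\sqrt{\F(C)}$.

If $v=v'$, absorb $\langle\varphi,\psi\rangle/\rho$ into $h_v$ and use the
induction hypothesis. Otherwise the integral equals
$\iint W(y,y')\langle\varphi(y),\psi(y')\rangle\,dy\,dy'$, where $W$ is the
integrand of the smaller graph integrated over all its variables except
$y_v$ and $y_{v'}$. The function $W$ is bounded with bounded support. By the
induction hypothesis,
\[
\Big|\iint W(y,y')g(y)g'(y')\,dy\,dy'\Big|\le(K_G\rho)^{m-1}|D|
\]
for all measurable $g,g'$ with values in $[-1,1]$. On bounded sets, $\varphi$
and $\psi$ are uniform limits of simple functions with norms at most
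$\sqrt\rho$. Grothendieck's inequality applied to these completes the induction.
\end{proof}

\subsection{Proof of Proposition~\ref{cumbound}}

We begin with the standard diagram expansion, see for instance~\cite{FGY}. Write
$N_p(f)^k$ as a sum over arrays of points of $\X$ with $k$ rows and $p$ columns.
Sort the arrays by the partition $\pi$ of their $kp$ positions into blocks of
equal points, and let $\pi(a,b)$ be the block of position $(a,b)$. Expanding the
joint intensities, we get $\E N_p(f)^k=\sum_{\pi,\tau}\sgn(\tau)I(\pi,\tau)$,
where $\tau$ runs over the permutations of the blocks of $\pi$ and
\[
I(\pi,\tau)=\int\prod_{a=1}^kf(x_{\pi(a,1)},\dots,x_{\pi(a,p)})
\prod_{B\in\pi}C(x_B-x_{\tau(B)})\prod_{B\in\pi}dx_B .
\]

Link two blocks when they meet a common row, and call the resulting connected
classes \emph{clusters}. Let $\Gamma$ be the multigraph on the clusters that
has, for each block $B$, an edge from the cluster of $B$ to that of $\tau(B)$.
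The components of $\Gamma$ partition the rows, and $\sgn(\tau)I(\pi,\tau)$
factorizes over them. By the relation between moments and cumulants,
$\cum_k(N_p(f))$ is the sum of the terms for which $\Gamma$ is connected. Such a
$\Gamma$ has no bridge, because as many edges enter any set of vertices as
leave it.

Fix one of these terms. Choose a block in each cluster $v$ and call its variable
$y_v$. In the cluster $o$ that contains $\pi(1,1)$, choose that block. Write the
other variables of the cluster $v$ as $x_B=y_v+u_B$. By \eqref{local}, the
integrand vanishes unless $|u_B|\le2kR$ for all these blocks. For fixed $(u_B)$,
the integral over $(y_v)$ has the form considered in Lemma~\ref{graph}, with
$h_v$ the product of the factors $f$ whose rows belong to $v$. It is therefore
at most $\max(1,K_G\rho)^{kp}|D|$ in absolute value. Integrating over the $u_B$
and summing over the finitely many pairs $(\pi,\tau)$ proves the
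proposition.\qed

\end{document}
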